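\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\set}[2]{\{#1\mid #2\}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}
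\title{Singular local character in NTP$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in an NTP$_2$ theory, a type which does not fork over a set of singular cardinality $\mu$, with $\cof(\mu)>|T|$, does not fork over a subset of smaller cardinality. This answers questions of Kaplan and Simon, who had left the statement open even for NIP theories. The proof rests on a strong finite alternation theorem which holds in all NTP$_2$ theories. We also show that singular local character, finite alternation and the existence of NTP$_2$-smooth extensions of measures each characterize NTP$_2$.
\end{abstract}
\maketitle

\section{Introduction}

The class NTP$_2$ is a common generalization of simple and NIP theories in which much of the theory of forking survives. Forking equals dividing over models \cite{CK}, and there is an independence theorem \cite{BYC,Amalg}. Local character does not survive: in a dense linear order, a cut with cofinality $\lambda$ on both sides forks over every subset of the model of size less than $\lambda$.

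In this example $\lambda$ is regular, and Kaplan and Simon \cite[Section 5]{KS} found that this is no accident. Suppose that $T$ is NIP and $|T|<\cof(\mu)<\mu$. They showed that a type over a set of size $\mu$ does not divide over some smaller subset, and that a global type finitely satisfiable in a model of size $\mu$ is finitely satisfiable in a smaller one. The second statement fails in the random graph. They asked whether, in NTP$_2$, every type over a model $M$ of size $\mu$ is non-forking over a smaller model, and whether this even holds for all global types which do not fork over $M$ \cite[Questions 5.2 and 5.7]{KS}. The latter was left open also for NIP \cite[Question 5.8]{KS}. We show that the answers are positive, and that the base need not be a model.

\begin{thm}\label{thm:intro}
Suppose that $T$ is NTP$_2$ and that $C$ is a set with $|T|<\cof(|C|)<|C|$. If a finitary type, over any set or global, does not fork over $C$, then it does not fork over some $B\subseteq C$ with $|B|<|C|$.
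\end{thm}

The proof has three steps.

1) In Section \ref{sec:alt} we strengthen the finite alternation theorem \cite[Theorem 4.4]{KS}, which assumes $\omega$-resilience in addition to NTP$_2$. Assuming only NTP$_2$, we attach to $\varphi(x,y)$ and $k$ a formula $\varphi^*(\bar x,y)$ which divides whenever $\varphi$ $k$-divides, and such that $\varphi$ and $\neg\varphi^*$ alternate boundedly often along indiscernible sequences.

2) In Section \ref{sec:morley} we use this to control the dividing of a global type, non-forking over $M$, by a single type over $M$ and countably many further parameters. This replaces the NIP fact that an invariant type is determined by its Morley sequence.

3) Only $\mu$ formulas then remain to be considered, and in Section \ref{sec:slc} a free set argument finishes the proof. For a fixed $\varphi$ and $k$ it works at every singular $\mu>|T|$. The assumption on the cofinality in Theorem \ref{thm:intro} itself is necessary.

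Finally, in Section \ref{sec:conv} we show that NTP$_2$ is the exact hypothesis for Theorem \ref{thm:intro}, for finite alternation, and for the theorem of Kaplan and Simon on NTP$_2$-smooth measures \cite[Theorem 3.9]{KS}.

One variant of \cite[Question 5.2]{KS} is not settled here. It concerns dividing for types over arbitrary sets, which may fork over their own domain. We show in Remark \ref{rem:res} that it is equivalent to the question whether NTP$_2$ implies resilience (\cite[Question 4.14]{BYC}, see also \cite[Section 9.4]{CJ}). Our theorems do not use resilience.

\section{Preliminaries}

Throughout, $T$ is a complete theory with monster model $\C$, and variables stand for finite tuples. We write $a\ind_CB$ if $\tp(a/BC)$ does not fork over $C$.

\begin{defn}
The theory $T$ has \emph{TP$_2$} if there are $\varphi(x,y)$, $k<\omega$ and $\seq{b_{i,j}}{i,j<\omega}$ such that each row $\set{\varphi(x,b_{i,j})}{j<\omega}$ is $k$-inconsistent and each path $\set{\varphi(x,b_{i,\eta(i)})}{i<\omega}$ is consistent. Otherwise $T$ is \emph{NTP$_2$}.
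\end{defn}

A formula $\varphi(x,b)$ \emph{$k$-divides} over $B$ if $\varphi$ is $k$-inconsistent along some $B$-indiscernible sequence starting with $b$. This is a type-definable condition on $(b,B)$, and it holds iff it holds for all finite subsets of $B$. We freely use extension, base monotonicity and left transitivity of non-forking, as well as the following standard facts.

\begin{fact}\label{fact:basic}
Let $T$ be any theory.
\begin{enumerate}
\item If $\varphi(x,b)$ $k$-divides over $B$ and $a\ind_Bb$, then $\varphi(x,b)$ $k$-divides over $Ba$.
\item A global type forks over $B$ iff it divides over $B$.
\item A formula which does not fork over $C$ does not fork over some subset of $C$ of size at most $|T|$.
\end{enumerate}
\end{fact}

For (3), fix $\psi_1,\dots,\psi_n$ and $k$. If the formula implies no disjunction $\bigvee_i\psi_i(x,e_i)$ of formulas $k$-dividing over $C$, then by compactness the same is true for a finite subset of $C$. Take the union of these subsets.

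\begin{fact}\label{fact:ntp2}
Suppose that $T$ is NTP$_2$ and $M$ is a model.
\begin{enumerate}
\item \cite{CK} Forking and dividing over $M$ coincide.
\item \cite[Proposition 2.1]{Amalg} If $\rho(x,y)\in L(M)$, $u\equiv_Mv$, $u\ind_Mv$ and $\rho(x,u)$ does not fork over $M$, then neither does $\rho(x,u)\wedge\rho(x,v)$.
\end{enumerate}
\end{fact}

We need the following form of the independence theorem from \cite[Section 2]{Amalg}. We include its derivation.

\begin{lem}\label{lem:amalg}
Suppose that $T$ is NTP$_2$, $M$ is a model, $c\ind_Mab$, $b\equiv_Me$ and $a\ind_Me$. Then there is $c'$ with $c'a\equiv_Mca$, $c'e\equiv_Mcb$ and $ac'\ind_Me$.
\end{lem}

\begin{proof}
Choose $a^*$ with $a^*e\equiv_Mab$. By extension we may assume that $a\ind_Ma^*e$. The partial type $\tp(a/Ma^*e)\cup\tp(ab/M)$ does not divide over $M$, so it does not fork over $M$. Hence there is $b^*$ with $ab^*\equiv_Mab$ and $ab^*\ind_Ma^*e$. Let $r(x,a,b)=\tp(c/Mab)$. By Fact \ref{fact:ntp2}(2), $r(x,a,b^*)\cup r(x,a^*,e)$ has a realization $c'\ind_Mae$. Left transitivity gives $ac'\ind_Me$.
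\end{proof}

\section{On finite alternation}\label{sec:alt}

In this section $T$ is NTP$_2$. Tuples taken from a sequence are always increasing, and the words ``disjoint'' and ``successive'' refer to their indices. We write $\varphi(\bar z,y)$ for $\bigwedge_t\varphi(z_t,y)$.

\begin{thm}\label{thm:alt}
For every $\varphi(x,y)$ and $k$ there are a formula $\varphi^*(x_1,\dots,x_m,y)$ and numbers $k^*,n^*$ with the following properties.
\begin{enumerate}
\item If $\set{\varphi(x,b_j)}{j<\omega}$ is $k$-inconsistent, then $\set{\varphi^*(\bar x,b_j)}{j<\omega}$ is $k^*$-inconsistent. In particular, if $\varphi(x,b)$ $k$-divides over $B$, then $\varphi^*(\bar x,b)$ $k^*$-divides over $B$.
\item There are no $b$ and successive $c_1,\bar a_1,\dots,c_{n^*},\bar a_{n^*}$ in an infinite indiscernible sequence such that $\varphi(c_i,b)\wedge\neg\varphi^*(\bar a_i,b)$ holds for all $i$.
\end{enumerate}
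\end{thm}

A dividing formula has no solution in the base. So $\neg\varphi^*(\bar a_i,b)$ holds as soon as $\varphi(x,b)$ $k$-divides over $\bar a_i$, and (2) bounds the alternation even when $\varphi(x,b)$ divides only over each block separately. In particular we get \cite[Theorem 4.4 and Corollary 4.7]{KS} without $\omega$-resilience.

\begin{cor}\label{cor:alt}
\begin{enumerate}
\item If $\seq{a_i}{i<\omega}$ is indiscernible and $\varphi(x,b)$ divides over $\set{a_{2i}}{i<\omega}$, then $\varphi(a_i,b)$ holds for only finitely many $i$.
\item For every $\varphi$ and $k$ there is $n$ for which there are no $\seq{c_i}{i<n}$ and $\seq{b_s}{s\subseteq n}$ such that each $\varphi(x,b_s)$ holds on $\set{c_i}{i\in s}$ and $k$-divides over $\set{c_i}{i\notin s}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) was just explained. In (2), the existence of the $b_s$ is a type-definable condition on $\bar c$ which passes to subtuples. If it can be met for all $n$, then Ramsey and compactness give an indiscernible sequence and $b$ such that $\varphi(x,b)$ holds at the odd terms and $k$-divides over the even ones. This contradicts (1).
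\end{proof}

We prepare for the proof of the theorem. Fix the complete EM-type $\p$ over $\emptyset$ of an infinite indiscernible sequence. A \emph{$\p$-sequence} is a finite or infinite sequence whose tuples have the types prescribed by $\p$.

\subsection{Shuffling}

The device of grouping rows in the next proof comes from \cite[Section 1]{BYC}.

\begin{lem}\label{lem:shuffle}
Suppose that a $\p$-sequence contains infinitely many successive tuples $\bar a^0_1,\dots,\bar a^0_r,\bar a^1_1,\dots,\bar a^1_r,\dots$ such that $\set{\xi_i(\bar a^u_i,y)}{u<\omega,\ 1\le i\le r}$ is consistent. Then $\bigwedge_i\xi_i(\bar a_i,y)$ is consistent for all pairwise disjoint tuples $\bar a_1,\dots,\bar a_r$ of the right lengths from a $\p$-sequence.
\end{lem}

\begin{proof}
Let $n$ be the sum of the lengths. A \emph{shuffle} $\alpha$ is a partition of $\{1,\dots,n\}$ into $r$ labelled parts of these lengths. Let $\xi_\alpha(x_1,\dots,x_n,y)$ say that $\xi_i$ holds on the $i$-th part for each $i$. Call $\alpha$ \emph{good} if $\xi_\alpha$ is consistent along successive $n$-tuples of a $\p$-sequence. By assumption some shuffle is good, and we show that all are. Suppose that $\alpha$ is good, that $t$ lies in its $i$-th part and that $t+1$ does not. It is enough to show that the shuffle $\beta$ obtained by exchanging $t$ and $t+1$ is good.

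Take a $\p$-sequence made of disjoint $n$-tuples $\bar a^{u,j}$, for $u,j<\omega$, arranged as follows. The entries $a^{u,j}_s$ are ordered first by $u$, then by $s$, then by $j$, except that for each $u$ the positions $t$ and $t+1$ are merged in the order
\[
a^{u,0}_t,\ a^{u,0}_{t+1},\ a^{u,1}_t,\ a^{u,1}_{t+1},\ \dots
\]
Fix $l<\omega$ and consider the array whose $(v,j)$ entry is $\bigwedge_{vl\le u<(v+1)l}\xi_\alpha(\bar a^{u,j},y)$. Its paths are consistent because $\alpha$ is good. The parameters in each row form an indiscernible sequence, and all rows have the same type. By NTP$_2$, row $0$ is realized by some $b$.

For each $u<l$, take the $i$-th part from $\bar a^{u,1}$ and the other parts from $\bar a^{u,0}$. This gives $l$ successive tuples satisfying $\xi_\beta(\bar x,b)$. As $l$ was arbitrary, $\beta$ is good.
\end{proof}

\subsection{Interlacing}

Fix a linear order $X$ without endpoints, coloured with $|T|^{++}$ colours so that every colour is dense. Sets of colours will have size at most $|T|^+$, so new colours are always available. Let $X_\Gamma$ be the set of points with colour in $\Gamma$. The \emph{word} of an increasing tuple is its sequence of colours.

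A \emph{$\Gamma$-sequence over $B$} is a family $\seq{a_i}{i\in X_\Gamma}$ in which the type of a tuple over $B$ depends only on its word. We omit $B$ when it is empty. A set $K\subseteq\Gamma$ is a \emph{clique} if $\seq{a_i}{i\in X_K}$ is a $\p$-sequence.

From any family indexed by $X_\Gamma$ we can \emph{extract} a $\Gamma$-sequence over $B$, preserving each formula over $B$ which holds on all tuples with a given word. Indeed, by compactness we may assume that $\Gamma$ is finite. Apply Ramsey's theorem to successive blocks containing each colour once, and then use one element from each block.

A \emph{box} is a product $J_1\times\dots\times J_n$ of non-empty bounded open intervals $J_1<\dots<J_n$ of $X$, with non-empty open intervals between them. The following is a variant of \cite[Corollary 4.6]{KS}.

\begin{lem}\label{lem:crit}
Let $K$ be a clique, let $J=J_1\times\dots\times J_n$ be a box, and let $v_l\in K^n$ for $l<\omega$. Suppose that $\psi(\bar x,e_l)$ holds on all tuples indexed in $J$ with word $v_l$. Then $\set{\psi(\bar x,e_l)}{l<\omega}$ is not $k$-inconsistent for any $k$.
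\end{lem}

\begin{proof}
Fix $m$ and order the functions $\eta:m\to m$ linearly. For $i<m$, choose tuples $\bar a^i_\eta$ indexed in $J$, with word $v_{\eta(i)}$, such that in each $J_t$ the indices increase with $\eta$. As $K$ is a clique, the type of $\langle\bar a^i_\eta\rangle_\eta$ does not depend on $i$. So there are $\seq{e_{i,l}}{l<m}\equiv\seq{e_l}{l<m}$ such that $\psi(\bar a^0_\eta,e_{i,\eta(i)})$ holds for all $i$ and $\eta$. If the given set were $k$-inconsistent, compactness would yield TP$_2$.
\end{proof}

Say that $\varphi(x,b)$ \emph{interlaces} a $\p$-sequence if each tuple $a_1,\dots,a_n$ from it extends to a $\p$-sequence $c_1,a_1,\dots,c_n,a_n$ with $\varphi(\bar c,b)$.

\begin{prop}\label{prop:interlace}
Let $I$ be a $\Lambda$-sequence over $b$, where $\Lambda$ is a finite clique and $0\in\Lambda$. If $\varphi(x,b)$ interlaces the part $I_0$ of colour $0$, then it interlaces $I$.
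\end{prop}

\begin{proof}
Given a $\Gamma$-sequence, a set $G\subseteq\Gamma$ and a clique $H\subseteq\Gamma$, define two partial types. Let $\Phi_G(y)=\set{\varphi(a_i,y)}{i\in X_G}$. Let $Q_H(y)$ consist of all $\theta(\bar a,y)$ such that $\bar a$ is a tuple indexed in $X_H$ and $\theta(\bar x,b)$ holds on the tuples of $I_0$.

A \emph{state} $(\Gamma,S,K)$ is a $\Gamma$-sequence together with disjoint $S,K\subseteq\Gamma$, where $K$ is a non-empty clique. It is \emph{robust} if
\[
\Phi_{S\cup G}(y)\cup Q_{K\cup H}(y)
\]
is consistent for every extension to a $(\Gamma\cup G\cup H)$-sequence in which $G,H$ are disjoint sets of new colours and $K\cup G\cup H$ is a clique. It suffices to check this for finite $G,H$. Robustness is preserved if we extend the sequence and add new colours to $K$, as long as $K$ remains a clique.

\begin{claim}\label{claim:robust}
If $(\Gamma,S,K)$ is robust, then the sequence extends to that of a robust state $(\Gamma',S\cup\{\gamma\},K')$, where $K\subseteq K'$, the colour $\gamma$ is new and $K\cup\{\gamma\}$ is a clique.
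\end{claim}

\begin{proof}[Proof of Claim]
Suppose not. Extend the sequence by a set $D$ of $|T|^+$ new colours, all behaving like one fixed colour of $K$. Then $K\cup D$ is a clique. By recursion on $j<|T|^+$ we choose $\delta_j\in D$ and finite sets of colours $G_j,H_j,U_j$, extending the sequence as we go, so that
\[
K_j=\Big(K\cup D\cup\bigcup_{i<j}(G_i\cup H_i)\Big)\setminus\set{\delta_i}{i<j}
\]
is a clique. This condition is automatic at limits.

At stage $j$, choose $\delta_j\in D$ outside $\bigcup_{i<j}(U_i\cup\{\delta_i\})$. The current sequence, with $S\cup\{\delta_j\}$ and $K_j\setminus\{\delta_j\}$, is not robust. Extend it by $G_j,H_j$ witnessing this. Then $K_{j+1}$ is a clique. Also, there are a non-empty tuple $\bar c_j$ of colour $\delta_j$ and a finite conjunction $\chi_j(y,d_j)$ of formulas from
\begin{equation}\label{eq:type}
\Phi_{S\cup G_j}(y)\cup Q_{(K_j\setminus\{\delta_j\})\cup H_j}(y)
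\end{equation}
such that $\chi_j(y,d_j)\wedge\varphi(\bar c_j,y)$ is inconsistent. Let $U_j$ be the set of colours occurring in $d_j$.

Choose a set $W$ of stages, of order type $\omega$, on which $\chi_j=\chi$ and the length $r$ of $\bar c_j$ are constant. The sizes of the $U_j$ are bounded on $W$, and the $G_i$ are pairwise disjoint. So by Ramsey we may assume that $U_j\cap G_i=\emptyset$ for $i<j$ in $W$.

Fix a box $J=J_1\times\dots\times J_r$. For $j\in W$, move the indices of $d_j$, keeping their order and colours, so that they are placed relative to $J_1,\dots,J_r$ as they were relative to $\bar c_j$. Then $\chi(y,d_j)$ is still a conjunction from (\ref{eq:type}), and it is inconsistent with $\varphi(\bar c,y)$ for every tuple $\bar c$ of colour $\delta_j$ indexed in $J$.

For $l\in W$, let $G^l=\{\delta_l\}\cup\bigcup\set{G_j}{j\in W,\ j<l}$, a subset of $K_l\setminus K$. By robustness of the original state, there is
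\[
e_l\models\Phi_{S\cup G^l}(y)\cup Q_{K_l\setminus G^l}(y).
\]
We check that $\chi(e_l,d_j)$ holds for $j<l$ in $W$. This is clear for the conjuncts from $\Phi$. Consider a colour occurring in a conjunct from $Q$. It lies in $U_j\cap K_{j+1}$, so it is not $\delta_i$ for any $i>j$. Hence it belongs to $K_l\setminus\{\delta_l\}$. It is not in $G_i$ for $i<j$ in $W$, by the choice of $W$. It is not in $G_i$ for $i\ge j$, because it lies in $K_j\cup H_j$. Thus it is in $K_l\setminus G^l$, as required.

It follows that the formulas
\[
\varphi(\bar z,e_l)\wedge\neg\exists y\,\big(\chi(y,d_l)\wedge\varphi(\bar z,y)\big)\qquad(l\in W)
\]
are pairwise inconsistent. The $l$-th one holds on all tuples of colour $\delta_l$ indexed in $J$. As $D$ is a clique, this contradicts Lemma \ref{lem:crit}.
\end{proof}

Now suppose that $\varphi(x,b)$ does not interlace $I$. By compactness there are a word $v\in\Lambda^n$ and a formula $E(\bar z,\bar x)$, true of all $\p$-sequences $z_1,x_1,\dots,z_n,x_n$, such that
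\[
\xi(\bar x,b):=\neg\exists\bar z\,\big(E(\bar z,\bar x)\wedge\varphi(\bar z,b)\big)
\]
holds on the tuples of $I$ with word $v$.

We construct an increasing chain of robust states $(\Gamma_l,S_l,K_l)$, for $l<\omega$, with $S_l=\set{\gamma_j}{j<l}$. Start with the sequence $I_0$, $S_0=\emptyset$ and $K_0=\{0\}$. This state is robust because $\varphi(x,b)$ interlaces $I_0$.

Given the $l$-th state, take $b_l\models\Phi_{S_l}\cup Q_{K_l}$. The part with colours in $K_l$ looks over $b_l$ as $I_0$ does over $b$. Using $I$ and compactness, we can therefore add elements coloured by a new copy $\Lambda_l$ of $\Lambda$ so that $K_l\cup\Lambda_l$ is a clique and $\xi(\bar x,b_l)$ holds on all tuples whose word is the copy $v_l$ of $v$. Extract a $(\Gamma_l\cup\Lambda_l)$-sequence over $b_l$. Its $\Gamma_l$-part has the same type over $\emptyset$ as before. So, after applying an automorphism which may move $b_l$, it extends the given $\Gamma_l$-sequence. The properties just listed still hold, and $b_l\models\Phi_{S_l}$. Apply Claim \ref{claim:robust} to the robust state $(\Gamma_l\cup\Lambda_l,S_l,K_l\cup\Lambda_l)$ to get $\gamma_l$ and the next state.

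Fix a box $J=J_1\times\dots\times J_n$. Let $\bar c_l$ be a tuple of colour $\gamma_l$ whose $t$-th index lies in the gap just before $J_t$. Since $\Lambda_l\cup\{\gamma_l\}$ is a clique, the formula
\[
E(\bar c_l,\bar x)\wedge\xi(\bar x,b_l)
\]
holds on all tuples indexed in $J$ with word $v_l$. For $j<l$ we have $\varphi(\bar c_j,b_l)$, so $E(\bar c_j,\bar x)$ contradicts $\xi(\bar x,b_l)$. Thus these formulas are pairwise inconsistent. Since $\bigcup_lK_l$ is a clique containing every $\Lambda_l$, this contradicts Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
For $m<\omega$ and a finite set of formulas $\Delta$, let $w_{m,\Delta}(x_1,\dots,x_m,y)$ say that there is $\bar z$ such that $\varphi(\bar z,y)$ holds and $z_1,x_1,\dots,z_m,x_m$ is $\Delta$-indiscernible. We claim that (1) holds for some $\varphi^*=w_{m,\Delta}$ and some $k^*$.

Suppose not. By compactness there are $b_1,b_2,\dots$ with $\set{\varphi(x,b_j)}{j\ge1}$ $k$-inconsistent, and an infinite sequence all of whose tuples satisfy all the formulas $w_{m,\Delta}(\bar x,b_j)$ of the right length. We may take this sequence indexed by $X_{\{0\}}$ and indiscernible over the $b_j$. Let $\p$ be its EM-type over $\emptyset$. Every $\varphi(x,b_j)$ interlaces it.

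Fix $n$ and let $b=(b_1,\dots,b_n)$. We add colours $1,\dots,n$ one at a time, keeping a clique and a coloured sequence over $b$, so that $\varphi(x,b_j)$ holds on colour $j$. At step $j$, the formula $\varphi(x,b_j)$ interlaces the whole current sequence by Proposition \ref{prop:interlace}. So we can add colour $j$ by compactness and then extract over $b$, which preserves the EM-type of colour $0$ over $b$. As $n$ was arbitrary, compactness gives a clique $\{1,2,\dots\}$ in which $\varphi(x,b_j)$ holds on colour $j$. This contradicts Lemma \ref{lem:crit}, and (1) follows.

If (2) fails for every $n^*$, then compactness gives an indiscernible sequence on which some $\varphi(x,b)$ and $\neg\varphi^*(\bar x,b)$ alternate infinitely often. Apply Lemma \ref{lem:shuffle} to $\neg\varphi^*$ and $m$ copies of $\varphi$. We get $b'$ and an indiscernible $c_1,a_1,\dots,c_m,a_m$ with $\varphi(\bar c,b')\wedge\neg\varphi^*(\bar a,b')$. This contradicts the definition of $\varphi^*$.
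\end{proof}

\section{On Morley sequences}\label{sec:morley}

A global type which does not fork over $M$ may involve $2^{|M|}$ types of parameters over $M$, and it need not be invariant. The next theorem reduces it, as far as dividing is concerned, to $|M|+|T|$ formulas. The use of a maximal alternation at the end of the proof is modelled on the proof in \cite{HP} that invariant types in NIP theories are Borel definable.

\begin{thm}\label{thm:morley}
Suppose that $T$ is NTP$_2$, that $p(x)$ is a global type which does not fork over $C$, and that $M\supseteq C$ is a model. Fix $\varphi(x,y)$ and $k$. Then there are a countable set $I$, a type $r(z)\in S(MI)$ which does not fork over $C$, a formula $\theta(z,y)$ and $k'<\omega$ such that:
\begin{enumerate}
\item If $\varphi(x,b)$ $k$-divides over a set $B$, then $\theta(z,b)$ $k'$-divides over $B$.
\item If $\varphi(x,b)\in p$, then $r(z)\vdash\theta(z,b')$ for some $b'\equiv_Mb$.
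\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:alt} to $\varphi$ and $k$ to get $\psi(x_1,\dots,x_m,y)=\varphi^*$ and $k^*$. Apply it again to $\psi(\bar x,y)$ and $k^*$ to get $\theta(z,y)=\psi^*$ and $k'$. Here $z$ consists of, say, $m'$ blocks of length $m$. Then (1) holds.

Choose a small $A\supseteq M$ such that whenever $\varphi(x,b)\in p$, there is $b_0\equiv_Mb$ in $A$ with $\varphi(x,b_0)\in p$. By Erd\H{o}s--Rado there is an $A$-indiscernible sequence $\seq{a_i}{i<\omega+\omega}$ of realizations of $p|_A$ with $a_i\ind_CAa_{<i}$. Let
\[
I=\seq{a_i}{i<\omega},\qquad r=\tp(a_\omega,\dots,a_{\omega+mm'-1}/MI).
\]
By left transitivity, $r$ does not fork over $C$. Call a finite sequence \emph{admissible} if it has the same type over $M$ as an initial segment of $I$. Fix $b$ with $\varphi(x,b)\in p$.

\begin{claim}\label{claim:cont}
For every admissible $\bar a$ there is an $m$-tuple $\bar c$ such that $\bar a\bar c$ is admissible and $\psi(\bar c,b)$ holds.
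\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $\bar a$ is a counterexample. By extension, choose $c_0,c_1,\dots$ with $\bar ac_0c_1\ldots\equiv_MI$ and $c_i\ind_Mb\bar ac_{<i}$. Then $\seq{c_i}{i<\omega}\equiv_MI$, and all its $m$-tuples satisfy $\neg\psi(\bar x,b)$. Hence for every admissible $\bar e$:
\begin{itemize}
\item There are $\bar c$ and $b_1\equiv_Mb$ such that $\bar e\bar c$ is admissible, $\bar c\ind_M\bar eb_1$ and $\neg\psi(\bar c,b_1)$.
\item There are $c$ and $b_2\equiv_Mb$ such that $\bar ec$ is admissible, $c\ind_M\bar eb_2$ and $\varphi(c,b_2)$.
\end{itemize}
For the first item, move an initial segment of $\seq{c_i}{i<\omega}$ to $\bar e$ by an automorphism over $M$. For the second, do the same with $I$, using the choice of $A$.

By Lemma \ref{lem:amalg}, an admissible $\bar e$ with $\bar e\ind_Mb$ can therefore be extended by an $m$-tuple satisfying $\neg\psi(\bar x,b)$, and also by an element satisfying $\varphi(x,b)$, so that the result $\bar e'$ is admissible and $\bar e'\ind_Mb$. Start from the empty sequence and alternate these two steps. This contradicts Theorem \ref{thm:alt}(2).
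\end{proof}

Consider admissible sequences of the form
\[
\bar e=\bar c_0\,d_1\,\bar c_1\ldots d_t\,\bar c_t
\]
with $\psi(\bar c_i,b)$ and $\neg\theta(d_i,b)$ for all $i$. By the claim there is one with $t=0$. By Theorem \ref{thm:alt}(2), applied to $\psi$ and the sequence of blocks of length $m$, the number $t$ is bounded. Choose $\bar e$ with $t$ maximal. If $d$ has length $mm'$ and $\bar ed$ is admissible, then $\theta(d,b)$ holds, since otherwise Claim \ref{claim:cont} would let us increase $t$.

Take an automorphism over $M$ which sends $\bar e$ to an initial segment of $I$, and let $b'$ be the image of $b$. This segment followed by any realization of $r$ is admissible. So $r\vdash\theta(z,b')$.
\end{proof}

\section{On singular local character}\label{sec:slc}

A type which does not fork over $C$ has a global extension which does not fork over $C$. So Theorem \ref{thm:intro} follows from part (2) of the next result.

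\begin{thm}\label{thm:main}
Suppose that $T$ is NTP$_2$, that $|C|=\mu>|T|$ is singular, and that $p(x)$ is a global type which does not fork over $C$.
\begin{enumerate}
\item For every $\varphi(x,y)$ and $k$ there is $B\subseteq C$ with $|B|<\mu$ such that no formula $\varphi(x,b)\in p$ $k$-divides over $B$.
\item If $\cof(\mu)>|T|$, then $p$ does not fork over some $B\subseteq C$ with $|B|<\mu$.
\end{enumerate}
\end{thm}

Singularity is used only in the following lemma, which is in the spirit of the classical free set theorems.

\begin{lem}\label{lem:free}
Suppose that $|C|=\mu$ is singular and $\lambda<\mu$. Let $F:[\mu]^{<\omega}\to[C]^{\le\lambda}$ and $\alpha:[C]^{<\mu}\to\mu$ be any functions. Then for every $n$ there are $B_1,\dots,B_n\in[C]^{<\mu}$ such that $F(u)\subseteq B_l$ whenever $u\subseteq\set{\alpha(B_j)}{j\ne l}$.
\end{lem}

\begin{proof}
Let $\kappa=\cof(\mu)$, and let $\seq{\mu_i}{i<\kappa}$ be an increasing sequence of infinite cardinals cofinal in $\mu$. Put $E_0=\emptyset$. For $l=1,\dots,n$ and $i<\kappa$, define
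\[
B_{l,i}=\bigcup\set{F(u)}{u\subseteq E_{l-1}\cup\mu_i\text{ finite}},\qquad E_l=E_{l-1}\cup\set{\alpha(B_{l,i})}{i<\kappa}.
\]
This makes sense because, inductively, $|E_l|\le\kappa$ and $|B_{l,i}|\le\kappa+\mu_i+\lambda<\mu$. Now choose $B_n,B_{n-1},\dots,B_1$ in this order: let $B_l=B_{l,i}$, where $i$ is so large that $\alpha(B_j)<\mu_i$ for all $j>l$. For $j<l$ we have $\alpha(B_j)\in E_{l-1}$, so these sets are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $M\supseteq C$ be a model of size $\mu$, and let $I,r,\theta,k'$ be given by Theorem \ref{thm:morley}. Enumerate $r$ as $\set{\rho_\beta}{\beta<\mu}$. For finite $u\subseteq\mu$, use Fact \ref{fact:basic}(3) to choose $F(u)\subseteq C$ of size at most $|T|$ over which $\rho_u=\bigwedge_{\beta\in u}\rho_\beta$ does not fork.

Suppose that (1) fails. Dividing over a subset of $C$ is preserved by automorphisms over $M$. So by Theorem \ref{thm:morley} and compactness, for each $B\in[C]^{<\mu}$ there are $b_B$ and $\alpha(B)<\mu$ such that
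\[
\theta(z,b_B)\text{ $k'$-divides over }B\qquad\text{and}\qquad\rho_{\alpha(B)}\vdash\theta(z,b_B).
\]
Fix $n$. Apply Lemma \ref{lem:free} to get $2^n$ sets, indexed as $\seq{B_s}{s\subseteq n}$, and write $b_s$ for $b_{B_s}$. For $i<n$ let $u_i=\set{\alpha(B_s)}{i\in s}$. Then $F(u_i)\subseteq B_s$ whenever $i\notin s$.

Choose $c_0,\dots,c_{n-1}$ in turn so that $c_i\models\rho_{u_i}$ and
\[
c_i\ind_{F(u_i)}MI\,\seq{b_s}{s\subseteq n}\,c_{<i}.
\]
If $i\in s$, then $\theta(c_i,b_s)$ holds. By base monotonicity and left transitivity, $\seq{c_i}{i\notin s}\ind_{B_s}b_s$. So by Fact \ref{fact:basic}(1), $\theta(z,b_s)$ $k'$-divides over $\set{c_i}{i\notin s}$. As $n$ was arbitrary, this contradicts Corollary \ref{cor:alt}(2).

(2) Let $B$ be the union of the sets given by (1) for all $\varphi$ and $k$. Then $|B|<\mu$, and $p$ does not divide over $B$. By Fact \ref{fact:basic}(2), it does not fork over $B$.
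\end{proof}

\begin{cor}\label{cor:models}
Suppose that $T$ is NTP$_2$ and $M$ is a model with $|T|<\cof(|M|)<|M|$. If $p$ is a type over $M$, or a global type which does not fork over $M$, then $p$ does not fork over some $M_0\prec M$ with $|M_0|<|M|$. If $T$ is NIP, then every $M$-invariant global type is invariant over such an $M_0$.
\end{cor}

\begin{proof}
A type over $M$ does not fork over $M$. Apply Theorem \ref{thm:intro} and L\"owenheim--Skolem. In NIP, non-forking and invariance over a model agree for global types \cite[Proposition 2.1]{HP}.
\end{proof}

The bound on the cofinality cannot be improved, even in NIP.

\begin{example}
Let $\kappa=\cof(\mu)\le\lambda<\mu$, and let $\seq{\mu_i}{i<\kappa}$ be infinite cardinals cofinal in $\mu$. Let $T$ be the model completion of the theory of $\lambda$ linear orders $<_i$. It eliminates quantifiers and is NIP, and $|T|=\lambda$.

For $i<\lambda$ take a dense order $Y_i$ without endpoints, of size $\mu$, in which every non-empty open interval has size $\mu$. For $i<\kappa$, arrange that $Y_i$ has a cut of cofinality $\mu_i^+$ on both sides. Let $M$ be a dense subset of $\prod_iY_i$ of size $\mu$ on which all projections are injective. Then $M\models T$. Let $p\in S(M)$ place $x$ in all the chosen cuts. If $B\subseteq M$ and $|B|\le\mu_i$, then $p$ contains a formula $u<_ix<_iv$ such that the closed $<_i$-interval $[u,v]$ misses $B$. This formula divides over $B$.
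\end{example}

\begin{rem}\label{rem:res}
A theory is \emph{resilient} \cite{BYC} if there is no indiscernible $\seq{b_i}{i\in\mathbb Z}$ such that $\set{\varphi(x,b_i)}{i\in\mathbb Z}$ is consistent and $\varphi(x,b_0)$ divides over $b_{\ne0}$. Suppose that $|T|<\cof(\mu)<\mu$. Then $T$ is resilient iff every type over a set $A$ of size $\mu$ does not divide over some subset of $A$ of smaller size. This identifies the exact range of the first part of \cite[Theorem 5.1]{KS}.

Indeed, suppose that $p\in S(A)$ divides over all smaller subsets. Since $\cof(\mu)>|T|$, a single pair $\varphi,k$ witnesses this for all of them. Enumerate the $y$-tuples of $A$ as $\seq{b_\beta}{\beta<\mu}$. Apply Lemma \ref{lem:free} with $F(u)=\bigcup_{\beta\in u}b_\beta$, and with $\alpha$ such that $\varphi(x,b_{\alpha(B)})\in p$ $k$-divides over $B$. We get arbitrarily many instances of $\varphi$ in $p$, each $k$-dividing over the parameters of the others. By Ramsey and compactness, $T$ is not resilient. Conversely, stretch a counterexample to resilience to length $\mu$, let $A$ be its underlying set, and let $p$ contain all the $\varphi(x,b_i)$.
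\end{rem}

\section{On the converses and NTP$_2$-smooth measures}\label{sec:conv}

Following \cite{KS}, a Keisler measure over $A$ is \emph{NTP$_2$-smooth} if each of its extensions gives measure $0$ to all formulas dividing over $A$. By the usual extension lemma for measures (see \cite[Lemma 7.4]{Guide}), a formula which is consistent with every $A$-formula of positive measure has measure $1$ in some extension. If such a formula divides over $A$, then the measure is not NTP$_2$-smooth.

\begin{thm}\label{thm:conv}
Let $T$ be any complete theory, and suppose that $|T|<\cof(\mu)<\mu$. The following are equivalent.
\begin{enumerate}
\item $T$ is NTP$_2$.
\item Every type which does not fork over a set of size $\mu$ does not fork over some subset of smaller size.
\item Every type over a model of size $\mu$ does not fork over some elementary submodel of smaller size.
\item The finite alternation property of Corollary \ref{cor:alt}(1) holds.
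\item Every Keisler measure over a model extends to an NTP$_2$-smooth measure over some larger model.
\end{enumerate}
\end{thm}

\begin{proof}
We have shown that (1) implies (2) and (4), and clearly (2) implies (3). That (1) implies (5) is \cite[Theorem 3.9]{KS}. Suppose now that $T$ has TP$_2$. As is well known (see \cite{Che}), this is witnessed by some $\varphi(x,y)$ with $2$-inconsistent rows. Take such an array $\seq{b_{i,j}}{i<\mu,\ j<\omega}$ whose rows are mutually indiscernible in a Skolemization of $T$.

\emph{(3) fails.} Let $M$ be the Skolem hull of $\set{b_{i,0}}{i<\mu}$, and let $p\in S(M)$ contain every $\varphi(x,b_{i,0})$. A subset of $M$ of size less than $\mu$ lies in the hull of fewer than $\mu$ rows. Any other row witnesses that $p$ divides over it.

\emph{(4) fails.} Given $n$, index $2^n$ of the rows by the subsets of $n$. For $i<n$, choose $c_i$ in the hull of $\set{b_{s,0}}{i\in s}$ satisfying $\varphi(x,b_{s,0})$ for all $s\ni i$. Then $\varphi(x,b_{s,0})$ $2$-divides over $\set{c_i}{i\notin s}$. As in the proof of Corollary \ref{cor:alt}, we obtain an indiscernible sequence and $b$ such that $\varphi(x,b)$ holds at the odd terms and $2$-divides over the even ones.

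\emph{(5) fails.} Give $\omega^\omega$ the product measure in which each coordinate equals $j$ with probability $2^{-j-1}$. A realization of the path $\eta$ through the first $\omega$ rows satisfies $\varphi(x,b_{i,j})$ iff $\eta(i)=j$. So we get a measure on the Boolean algebra generated by these formulas. Extend it to a Keisler measure over a model, and let $\nu$ be any further extension to a model $N$.

For fixed $j$, the sets $\varphi(x,b_{i,j})$, $i<\omega$, are independent and have measure $2^{-j-1}$. So each $\theta\in L(N)$ with $\nu(\theta)>0$ meets all but finitely many of them. By compactness and Ramsey, there is an $N$-indiscernible sequence $\seq{b_j}{j<\omega}$ such that the $\varphi(x,b_j)$ are pairwise inconsistent and each is consistent with every such $\theta$. Thus $\varphi(x,b_0)$ shows that $\nu$ is not NTP$_2$-smooth.
\end{proof}

For an indiscernible sequence $I=\seq{a_t}{t\in[0,1]}$, let $\Av_I|_I$ be the measure over $I$ induced by Lebesgue measure. In \cite{KS}, a theory is called NTP$_2$-distal if it is NTP$_2$ and all these measures are NTP$_2$-smooth. The first requirement is redundant, which answers \cite[Question 3.15]{KS}.

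\begin{cor}
If $\Av_I|_I$ is NTP$_2$-smooth for every such $I$, then $T$ is NTP$_2$.
\end{cor}

\begin{proof}
Suppose that $T$ has TP$_2$. Stretch the counterexample to (4) above to an indiscernible sequence indexed lexicographically by $[0,1]\times\{0,1\}$, so that $\varphi(x,b)$ holds at every $a_{t,1}$ and divides over $I=\seq{a_{t,0}}{t\in[0,1]}$. A formula over $I$ of positive measure holds on an interval of $I$, hence at some $a_{t,1}$. So it is consistent with $\varphi(x,b)$, and $\Av_I|_I$ is not NTP$_2$-smooth.
\end{proof}

\end{document}
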